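# Goldman symplectic and Poisson structures in Fock–Goncharov coordinates for semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the extended Goldman symplectic form in log-canonical coordinates for every complex semisimple group and every surface of negative Euler characteristic, punctured or closed, and we invert it explicitly. In the resulting Poisson bracket each toric variable behaves as a second copy of a node on a side of a triangle, up to a correction by one half of the symmetrized Cartan matrix. For $SL(n)$ this proves the conjecture of Bertola and Korotkin on the extended Fock–Goncharov quiver. We deduce that the Hitchin component of a closed surface is symplectomorphic to a standard symplectic vector space for every split real group of adjoint type.

## 1. Introduction

Let $G$ be a connected complex semisimple group of rank $r$, with maximal torus $H$ and a nondegenerate invariant symmetric form $\langle\,,\rangle$ on $\mathfrak g$. Let $\mathcal C$ be an oriented surface of genus $g$ with $N\ge0$ punctures, where $2g-2+N>0$. The $G$-character variety of $\mathcal C$ carries Goldman's Poisson structure [Go, AM], which is symplectic when $N=0$. When $N>0$ the eigenvalues of the local monodromies are Casimirs. One recovers a symplectic space by keeping track of the elements which diagonalize these monodromies [Je, Bo].

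This extended space is

$$\widehat{\mathcal M}=\Big\{\mathsf A_j,\mathsf B_j,C_k\in G,\ \Lambda_k\in H:\ \prod_{k=1}^N C_k\Lambda_kC_k^{-1}\prod_{j=1}^g\mathsf A_j\mathsf B_j^{-1}\mathsf A_j^{-1}\mathsf B_j=1\Big\}\Big/G,$$

where $G$ conjugates $\mathsf A_j,\mathsf B_j$ and multiplies $C_k$ on the left. For $G$-valued functions $g_1,\dots,g_m$ put

$$(g_1|\dots|g_m)=\sum_{a<b}\langle\theta_a\wedge\theta_b\rangle,\qquad \theta_a=\mathrm{Ad}_{g_1\cdots g_{a-1}}(dg_a\,g_a^{-1}).\tag{1.1}$$

The extended Goldman form is obtained by applying (1.1) to the letters of the defining relation:

$$\mathcal W=\tfrac12\,(C_1|\Lambda_1|C_1^{-1}|\dots|\mathsf A_g|\mathsf B_g^{-1}|\mathsf A_g^{-1}|\mathsf B_g).\tag{1.2}$$

For $N=0$ it is the Goldman form of the closed surface [Go, AM, AMM].

For $G=SL(n)$ and $N>0$, Bertola and Korotkin [BK] showed that $\mathcal W$ has constant coefficients in the logarithms of the Fock–Goncharov coordinates [FG1], supplemented by toric variables. They found the inverse bracket for $n=2,3$ and conjectured its form for all $n$ [BK, Conjecture 1]. Here we remove both restrictions from their theorem and compute the inverse bracket in all cases.

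Let $\Gamma$ be a system of disjoint simple closed curves which cuts $\mathcal C$ into pieces of negative Euler characteristic. It may be empty if $N>0$. Regard the two sides of each curve as new punctures. Choose an ideal triangulation $\Sigma_0$ of the cut surface and a corner $s(v)$ at each vertex $v$. In each triangle choose a first corner and a reduced word for the longest element of the Weyl group.

To these data we attach, in Section 3.3, logarithmic coordinates of four kinds:

- face coordinates $x_{f;k}$;
- edge coordinates $z_{s;j}$;
- toric coordinates $R_{v;j}$ at the original punctures;
- twists $T_{\delta;j}$, $\delta\in\Gamma$, each of which is the sum of two toric variables of the cut surface.

They are subject to $r|\Gamma|$ affine relations, which match the monodromies across $\Gamma$. Our main result is the following.

**Theorem 1.1.** *For every $G$, $g$, $N$ and every choice of the above data:*

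1. *These variables give local coordinates on an open subset of $\widehat{\mathcal M}$ which is Zariski dense in an irreducible component.*

2. *The form $\mathcal W$ is nondegenerate there and has constant coefficients:*
$$2\mathcal W=\sum_f\omega_f+\sum_v\Big(\sum_{s\prec t\perp v}\langle d\eta_s\wedge d\eta_t\rangle+2\langle d\rho_v\wedge d\lambda_v\rangle\Big).\tag{1.3}$$
*Here $f$ and $v$ run over the faces and vertices of $\Sigma_0$, and $s\prec t$ are corners at $v$, ordered counterclockwise from $s(v)$. The form $\omega_f$ is given by (3.5). The $\mathfrak h$-valued linear functions $\eta_s,\rho_v,\lambda_v$ are defined in Section 3.*

3. *The inverse Poisson bracket is given by (4.7). It is the sum of the brackets of the triangles, with $R_{v;j}$ counted as a second copy of the $j$-th node of the side $s(v)$, plus the term $\frac12\langle\alpha_j,\alpha_l\rangle$ in $\{R_{v;j},z_{s(v);l}\}$.*

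We draw two consequences. The conjecture of [BK] holds for all $n$ (Theorem 5.1). For every split real group of adjoint type, the Hitchin component of a closed surface is symplectomorphic to $\mathbb R^{(2g-2)\dim G}$ with its standard form (Theorem 6.1).

The proof has three steps. Following [BK], we represent $2\mathcal W$ as the two-form of a graph with jump matrices. We then compute the contribution of a triangle from the Bruhat decomposition of a product of root elements. Finally we construct the Hamiltonian vector field of an arbitrary linear function. In one triangle a natural candidate satisfies Hamilton's equation up to three corner terms, and these terms telescope around the vertices. This avoids the index combinatorics which limited the inversion in [BK] to $n\le3$.

**Remark 1.1.** The closest earlier results are the following.

- Goncharov and Shen [GS], building on [FG1, FG2], constructed a cluster Poisson structure on framed local systems on punctured surfaces for all $G$. Our face and edge coordinates are modelled on their pinnings and frozen variables. For $PGL(n)$ the cluster bracket was identified with Goldman's by Sun [Sun]. We claim no novelty for the quiver of a single triangle. What is new is the explicit form $\mathcal W$ for all $G$ and its full inverse, including the toric variables and twists.
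- For closed surfaces, constant coefficients were obtained on the $PGL(n,\mathbb R)$ Hitchin component by Sun, Wienhard and Zhang [SWZ, SZ], who also found global Darboux coordinates, and by Bonahon, Sözen and Zeybek [BSZ]. The last paper allows arbitrary maximal laminations, whereas our charts correspond to laminations with finitely many leaves.
- Bertola, Korotkin and Pillet [BKP] treated closed surfaces for $SL(2,\mathbb C)$ and anticipated an extension to $SL(n)$. We use their gluing graph.
- The notation (1.1) and its use together with Bruhat decompositions come from Mellit [Me]. See [CGGLSS] for braid varieties of general type, and [Su] for reductive groups with fixed local monodromies.

**Conventions.** The Hamiltonian field of $\Phi$ is defined by $\iota_{X_\Phi}\mathcal W=-d\Phi$, and $\{\Phi,\Psi\}=X_\Phi(\Psi)$. Thus $dp\wedge dq$ gives $\{p,q\}=1$, as in [BK]. We identify $\mathfrak h$ with its dual by $\langle\,,\rangle$, so that $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$. Local statements about $\widehat{\mathcal M}$ refer to a local transversal to the $G$-orbits.

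## 2. The two-form of a graph for an arbitrary group

Let $\mathcal G$ be the group of holomorphic maps from a manifold of parameters to $G$. Multiplying together a block of letters in (1.1) replaces their forms $\theta_a$ by the sum of these forms. Hence

$$(\dots|g_a|\dots|g_b|\dots)=(\dots|g_a\cdots g_b|\dots)+(g_a|\dots|g_b).\tag{2.1}$$

It follows that the pairs $(g,\omega)$, with $g\in\mathcal G$ and $\omega$ a two-form, form a central extension of $\mathcal G$ with product $(g,\omega)(h,\omega')=(gh,\omega+\omega'+(g|h))$. The lifts $\tilde g=(g,0)$ satisfy

$$\tilde g_1\cdots\tilde g_m=\big(g_1\cdots g_m,\ (g_1|\dots|g_m)\big).$$

Since $(g|g^{-1})=0$, the lift of $g^{-1}$ is $\tilde g^{-1}$.

Let $B^\pm=HU^\pm$ be opposite Borel subgroups. For $\mathfrak h$-valued functions write $[X_1,\dots,X_m]=\sum_{a<b}\langle dX_a\wedge dX_b\rangle$. Suppose that $b_1,\dots,b_m$ take values in one of the groups $B^\pm$ and have Cartan parts $e^{X_1},\dots,e^{X_m}$, up to constant factors. The nilradical is orthogonal to the Borel subalgebra, so

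$$(b_1|\dots|b_m)=[X_1,\dots,X_m].\tag{2.2}$$

As in [BK], consider a graph $\Sigma$ on the surface with simply connected faces, whose univalent vertices are exactly the punctures. The edge entering the $k$-th puncture crosses a small loop around it, called the *cherry*. The part of this edge outside the cherry is the *stem*. Oriented edges carry jumps $J(e)\in\mathcal G$ with $J(-e)=J(e)^{-1}$, and the jump inside the $k$-th cherry is $\Lambda_k\in H$. At every vertex other than a puncture, the outgoing jumps in counterclockwise order satisfy $J_1\cdots J_m=1$. Put

$$\Omega(\Sigma)=\sum_{\text{vertices}}(J_1|\dots|J_m).$$

The holonomies along a fixed standard system of paths define a map from the parameter manifold to $\widehat{\mathcal M}$.

**Lemma 2.1.** *$\Omega(\Sigma)$ is the pullback of $2\mathcal W$ under this map.*

**Proof.** The dual graph is a cell decomposition, with a flat $\mathcal G$-connection, of the surface with a disc removed around each puncture. Each boundary circle has one vertex and one edge, labelled $\Lambda_k$. Lift all labels to the central extension, using $\tilde\Lambda_k$ on the boundary. The holonomy around each 2-cell is central, and $\Omega(\Sigma)$ is the sum of these central elements.

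Each interior edge is traversed twice, in opposite directions. So the sum does not depend on the lifts chosen for interior edges. Consequently it is invariant under $\mathcal G$-valued gauge transformations at interior vertices. It is also unchanged when an interior edge or a cell is subdivided and the connection is extended flatly, because the lifts of the new edges cancel in the total.

After an isotopy, any two such decompositions have a common subdivision. On it, two flat connections with the same holonomy data are gauge equivalent. We may therefore compute the sum on the standard decomposition with one 2-cell, where it equals $2\mathcal W$ by (1.2). ∎

The gauge invariance in this proof also shows that (1.2) descends to the quotient by $G$. For $SL(n)$ with the trace form, the form of [BK] equals $\frac12\Omega(\Sigma)$ for a particular graph [BK, Theorem 3.1]. It therefore agrees with (1.2).

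## 3. The form $\Omega(\Sigma_\Gamma)$

Let $\alpha_i$ be the simple roots, $\sigma_i$ the simple reflections and $w_0$ the longest element, of length $\nu$. Under the $i$-th root homomorphism $SL(2)\to G$, let $E_i(t)$, $F_i(t)$ and $\bar\sigma_i$ be the images of

$$\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

The product $\bar w$ of the $\bar\sigma_i$ along a reduced word for $w_0$ is independent of the word, and $\bar w^2$ is central of order at most two. Put $X^*=-w_0X$ for $X\in\mathfrak h$, and define $j^*$ by $\alpha_j^*=\alpha_{j^*}$.

### 3.1. Jump matrices in a triangle

Fix a reduced word $(i_1,\dots,i_\nu)$ for $w_0$. Put $w_k=\sigma_{i_1}\cdots\sigma_{i_k}$ for $k\geq1$; the symbol $w_{k-1}$ means $1$ when $k=1$. The roots $\beta_k=w_{k-1}\alpha_{i_k}$ list all the positive roots. For $\tau\in\mathbb C^\nu$ define

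$$u=F_{i_1}(e^{\tau_1})\cdots F_{i_\nu}(e^{\tau_\nu}),\qquad\beta=\sum_k\tau_k\beta_k^\vee,\qquad\Xi=\sum_{k<l}\langle\beta_k^\vee,\beta_l^\vee\rangle\,d\tau_k\wedge d\tau_l.\tag{3.1}$$

**Lemma 3.1.** *The Bruhat decomposition of $u$ is $u=p\,m\,q$ with $p,q\in U^+$ and $m=e^{-\beta}\bar w$. Moreover $(p|m|q)=-\Xi$.*

**Proof.** A computation in $SL(2)$ gives

$$F_{i_k}(e^{\tau_k})=e_kn_ke_k,\qquad e_k=E_{i_k}(e^{-\tau_k}),\quad n_k=e^{-\tau_k\alpha_{i_k}^\vee}\bar\sigma_{i_k}.$$

Consider the word $e_1,n_1,e_1,\dots,e_\nu,n_\nu,e_\nu$. Its form (1.1) vanishes by (2.1). Indeed, each $(e_k|n_k|e_k)$ is a two-form in one variable, and $(F_{i_1}|\dots|F_{i_\nu})=0$ by (2.2).

For $U^+$-valued functions $a,a'$ we have $(a|a')=(a|n_k)=(n_k|a)=0$. Hence the following moves and their inverses preserve both the product and the form of a word:

- merging two adjacent $U^+$-valued letters;
- replacing $a,n_k$ by $n_k,n_k^{-1}an_k$, when both $a$ and $n_k^{-1}an_k$ are $U^+$-valued.

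Suppose the first $k$ triples have been brought to the shape $p,n_1,\dots,n_k,q$, and put $i=i_{k+1}$. Write $qe_{k+1}=E_i(c)q'$ with $q'\in U^+\cap\bar\sigma_iU^+\bar\sigma_i^{-1}$. Move $q'$ to the right of $n_{k+1}$. Move $E_i(c)$ to the left through $n_k,\dots,n_1$. This is allowed because the word is reduced, so all the roots $\sigma_{i_l}\cdots\sigma_{i_k}\alpha_i$ are positive.

By induction we reach the word $p,n_1,\dots,n_\nu,q$, and $n_1\cdots n_\nu=e^{-\beta}\bar w$. Thus $0=(p|m|q)+(n_1|\dots|n_\nu)$. In the last term $\theta_k=-\beta_k^\vee d\tau_k$, so this term equals $\Xi$. ∎

Label the corners of a triangle $f$ clockwise by $s\in\mathbb Z/3$. The *side* $s$ joins the corners $s-1$ and $s$. Draw an edge from each corner $s$ to the centre of $f$, with jump $A_s$. These edges cut $f$ into three regions, each named after its side. A counterclockwise turn around the corner $s$ passes from the region $s$ to the region $s+1$.

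The parameters of $f$ are $(\tau,\gamma_1,\gamma_2,\gamma_3)\in V_f=\mathbb C^\nu\oplus\mathfrak h^3$. We set

$$A_s=e^{-\gamma_s}A_s^0e^{\gamma_{s+1}},\qquad A_1^0=u\bar w^{-1},\quad A_2^0=\bar wq^{-1},\quad A_3^0=m^{-1}p^{-1}.\tag{3.2}$$

Then $A_1A_2A_3=1$ and $A_s\bar w\in B^-$. Up to a power of $\bar w^2$, the Cartan part of $A_s\bar w$ is $e^{\eta_s}$, where

$$\eta_s=-\gamma_s+\eta_s^0-\gamma_{s+1}^*,\qquad\eta_1^0=\eta_2^0=0,\quad\eta_3^0=-\beta^*.$$

In the variables $y_1=\gamma_1$, $y_2=w_0\gamma_2$, $y_3=\gamma_3$ this reads

$$\eta_1=y_2-y_1,\qquad\eta_2=(y_2-y_3)^*,\qquad\eta_3=-y_3-(\beta+y_1)^*.\tag{3.3}$$

**Proposition 3.1.** *The contribution $\omega_f=(A_3^{-1}|A_2^{-1}|A_1^{-1})$ of the centre of $f$ equals*

$$\omega_f=-\Xi+\sum_{s=1}^3[-\gamma_s,\ \eta_s^0,\ -\gamma_{s+1}^*].\tag{3.4}$$

*Equivalently,*

$$\omega_f=-\Xi-\langle dy_1\wedge dy_2\rangle-\langle dy_2\wedge dy_3\rangle+\langle dy_3^*\wedge d(\beta+y_1)\rangle+\langle d\beta\wedge dy_1\rangle.\tag{3.5}$$

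**Proof.** Since $\bar w$ is constant and $(m^{-1}|p^{-1})=0$, Lemma 3.1 gives

$$\tilde A_1^0\tilde A_2^0\tilde A_3^0=\tilde u\,(\tilde p\,\tilde m\,\tilde q)^{-1}=(1,\Xi).$$

The product of the lifts of $e^{-\gamma_s}$, $A_s^0$ and $e^{\gamma_{s+1}}$ is $(A_s,\kappa_s)$, where by (2.2)

$$\kappa_s=(e^{-\gamma_s}|A_s^0\bar w|e^{w_0\gamma_{s+1}})=[-\gamma_s,\eta_s^0,-\gamma_{s+1}^*].$$

The product of the three elements $(A_s,\kappa_s)$ is conjugate to the central element $(1,\Xi)$, and so equals it. Hence $(A_1|A_2|A_3)+\sum_s\kappa_s=\Xi$. Finally $\omega_f=-(A_1|A_2|A_3)$, as one sees by taking inverses in the central extension. ∎

### 3.2. The graph $\Sigma_\Gamma$

Place each vertex $v$ of $\Sigma_0$ next to its puncture, so that the puncture, its cherry and its stem lie in the region $s(v)$. Orient the edges of $\Sigma_0$ arbitrarily and give them the jump $\bar w$. Inside the triangles use (3.2).

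Let $s_1=s(v),s_2,\dots,s_m$ be the corners at $v$ in counterclockwise order. The jump $M_v$ on the stem is determined by

$$M_v^{-1}=A_{s_1}\bar w^{\pm1}\cdots A_{s_m}\bar w^{\pm1}\in B^-.$$

The Cartan part of $M_v$ is

$$\Lambda_v=\varepsilon_ve^{\lambda_v},\qquad\lambda_v=-\sum_{a=1}^m\eta_{s_a},\qquad\varepsilon_v\in\{1,\bar w^2\}.$$

Call the parameters *regular* if every $\Lambda_v$ has centralizer $H$. In that case there is a unique $C_v^0\in U^-$ with $M_v=C_v^0\Lambda_v(C_v^0)^{-1}$. We put the jump $C_v=C_v^0e^{\rho_v}$ on the cherry, where $\rho_v\in\mathfrak h$ is a new parameter. The full parameter space is

$$\mathbb V=\bigoplus_fV_f\oplus\bigoplus_v\mathfrak h.$$

We now glue as in [BKP]. If $v,v'$ correspond to the two sides of $\delta\in\Gamma$, impose

$$\lambda_{v'}=\lambda_v^*+c_\delta.\tag{3.6}$$

Here $c_\delta$ is a fixed logarithm of $\varepsilon_v\varepsilon_{v'}$, taken to be $0$ when $G$ is adjoint. Replace the interiors of the two cherries by a tube, and join the two inner edges along the tube. Add the curve $\delta$, with jump $\bar w$. The jumps at the new vertex are $\Lambda_v^{-1},\bar w,\Lambda_{v'}^{-1},\bar w^{-1}$, and their product is $1$ by (3.6). This defines a graph $\Sigma_\Gamma$ on $\mathcal C$.

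Let $\Omega$ denote the right-hand side of (1.3), regarded as a constant two-form on $\mathbb V$.

**Theorem 3.1.** *On the set of regular parameters satisfying (3.6), the pullback of $2\mathcal W$ is the restriction of $\Omega$.*

**Proof.** We apply Lemma 2.1. The centres of the triangles give $\sum_f\omega_f$. By (2.1) and (2.2), the vertex $v$ gives $[\eta_{s_1},\dots,\eta_{s_m}]$. The point where the stem meets the cherry gives

$$(M_v^{-1}|C_v|\Lambda_v|C_v^{-1})=(C_v|\Lambda_v|C_v^{-1})=[\rho_v,\lambda_v,-\rho_v]=2\langle d\rho_v\wedge d\lambda_v\rangle.$$

The vertex on $\delta$ gives $(\Lambda_v^{-1}|\Lambda_v)=0$. ∎

### 3.3. The coordinates

Write $s'$ for the side glued to $s$. The following translations of $\mathbb V$, with $Y\in\mathfrak h$, do not change the point of $\widehat{\mathcal M}$.

- **Face shift.** In one triangle, $y_i\mapsto y_i+Y$ for $i=1,2,3$, and $\tau_k\mapsto\tau_k-\alpha_{i_k}(Y)$. This conjugates $u,p,m,q$ by $e^Y$ and leaves each $A_s$ unchanged.
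- **Edge shift.** $\gamma_s\mapsto\gamma_s+Y$ and $\gamma_{s'}\mapsto\gamma_{s'}-Y^*$, with all the sums $\rho_v+\gamma_{s(v)}$ kept fixed. This is a gauge transformation in the regions $s$ and $s'$.
- **Curve shift.** $\rho_v\mapsto\rho_v+Y$ and $\rho_{v'}\mapsto\rho_{v'}-Y^*$, for the two sides of a curve $\delta$. This is a gauge transformation in the tube.

Let $L$ be the quotient of $\mathbb V$ by the face and edge shifts. Let $L_\Gamma$ be the quotient of the affine subspace (3.6) of $L$ by the curve shifts.

**Face coordinates.** In the reduced word, let $k^+$ be the next position after $k$ with the same letter. For the $\nu-r$ positions at which $k^+$ exists, put

$$x_k=x_{f;k}=\tau_{k^+}-\tau_k.$$

**Side variables.** Let $\mathrm{first}(j)$ and $\mathrm{last}(j)$ be the first and last positions of the letter $j$. Define $\kappa(j)$ by $\beta_{\kappa(j)}=\alpha_{j^*}$. For $j=1,\dots,r$ put

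$$\begin{aligned}x_j^{(1)}&=\alpha_j(\gamma_1)+\tau_{\mathrm{first}(j)},\\ x_j^{(2)}&=\alpha_j(\gamma_2)-\tau_{\mathrm{last}(j^*)},\\ x_j^{(3)}&=\alpha_j(\gamma_3)+\tau_{\kappa(j)}+\sum_{k>\kappa(j)}\alpha_{j^*}(\beta_k^\vee)\,\tau_k.\end{aligned}\tag{3.7}$$

We call the functions $x_k$ and $x_j^{(s)}$ the *nodes* of $f$. They are invariant under face shifts. This is immediate except for $x_j^{(3)}$. For that case put $\kappa=\kappa(j)$ and use $\alpha_{i_k}(Y)\beta_k^\vee=w_{k-1}Y-w_kY$, which gives

$$\sum_{k>\kappa}\alpha_{j^*}(\beta_k^\vee)\,\alpha_{i_k}(Y)=\alpha_{j^*}(w_\kappa Y+Y^*)=-\alpha_{i_\kappa}(Y)+\alpha_j(Y).$$

**Edge, toric and twist coordinates.** Put

$$z_{s;j}=z_{s';j^*}=x_j^{(s)}+x_{j^*}^{(s')},\qquad R_{v;j}=\alpha_j(\rho_v)+x_j^{(s(v))},\qquad T_{\delta;j}=R_{v;j}+R_{v';j^*}.\tag{3.8}$$

The nodes, the $\tau_{\mathrm{first}(j)}$ and the $R_{v;j}$ together form a system of linear coordinates on $\mathbb V$. In this system the face shifts translate the $\tau_{\mathrm{first}(j)}$. The edge shifts translate $x_j^{(s)}$ and $x_{j^*}^{(s')}$ in opposite directions. Hence $(x_{f;k},z_{s;j},R_{v;j})$ are linear coordinates on $L$. On $L_\Gamma$ each pair $R_v,R_{v'}$ is replaced by $T_\delta$, and the relations (3.6) are imposed.

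**Remark 3.1.** To write (1.3) in these coordinates, set $\tau_{\mathrm{first}(j)}=0$. For each edge set $x_j^{(s)}=z_{s;j}$ on one side and $x_j^{(s')}=0$ on the other, and solve (3.7) and (3.8) for $\gamma_s$ and $\rho_v$.

Suppose that $\langle\,,\rangle$ is integral on the coroot lattice, and that $d$ times every coweight lies in this lattice; for $SL(n)$ one takes $d=n$. If the coordinates lie in $d\mathbb Z$, then the $\tau_k$ are integers and $\gamma_s,\rho_v$ lie in the coroot lattice. So $2\mathcal W$ has integer coefficients in the coordinates divided by $d$.

## 4. The Poisson structure

### 4.1. The bracket of a triangle

Let $\Phi$ be a linear function on $V_f$. Write

$$\Phi=\sum_k\phi_k\tau_k+\sum_s\langle\Phi_s,\gamma_s\rangle=\sum_k\phi_k\tau_k+\sum_s\langle P_s,y_s\rangle,$$

so that $P_1=\Phi_1$, $P_2=-\Phi_2^*$ and $P_3=\Phi_3$. Attach to $\Phi$ the sequence

$$(\mu_0,\mu_1,\dots,\mu_\nu,\mu_{\nu+1},\mu_{\nu+2})=(P_1,-\phi_1\alpha_{i_1},\dots,-\phi_\nu\alpha_{i_\nu},P_3,P_2).$$

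The function $\Phi$ is invariant under face shifts exactly when $\sum_a\mu_a=0$. For two invariant functions define

$$\{\Phi,\Psi\}_f=\frac12\sum_{a,b}\operatorname{sgn}(b-a)\,\langle\mu_a(\Phi),\mu_b(\Psi)\rangle.\tag{4.1}$$

Both sequences sum to zero, so (4.1) is unchanged by a cyclic rotation of the positions.

For invariant $\Phi$ put $P=P_1+P_2+P_3$ and $Q_k=\sum_{l>k}\phi_l\alpha_{i_l}$. Then $Q_0=P$ and $Q_\nu=0$. Starting the cyclic order at the position $\nu+1$, we find $\{\Phi,\Psi\}_f=X_\Phi^f(\Psi)$, where the vector $X_\Phi^f$ has components

$$\dot y_3=\tfrac12P_3,\qquad\dot y_2=P_3+\tfrac12P_2,\qquad\dot y_1=P-\tfrac12P_1,\qquad\dot\tau_k=-\tfrac12\alpha_{i_k}(Q_{k-1}+Q_k).\tag{4.2}$$

Let $\partial_s(Y)$ be the vector whose only nonzero component is $\dot\gamma_s=Y$. The next lemma is the main step of the inversion.

**Lemma 4.1.** *For invariant $\Phi$ and $Y\in\mathfrak h$,*

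$$X_\Phi^f(\eta_s)=\tfrac12(\Phi_{s+1}^*-\Phi_s),\tag{4.3}$$

$$\iota_{X_\Phi^f}\,\omega_f=-2\,d\Phi-\tfrac12\sum_s\langle\Phi_s+\Phi_{s+1}^*,\,d\eta_s\rangle,\tag{4.4}$$

$$\iota_{\partial_s(Y)}\,\omega_f=\langle Y^*,d\eta_{s-1}\rangle-\langle Y,d\eta_s\rangle.\tag{4.5}$$

**Proof.** Write $\alpha=\alpha_{i_k}$. Since $Q_{k-1}=Q_k+\phi_k\alpha$,

$$\sigma_{i_k}Q_k-Q_{k-1}=-\big(\alpha(Q_k)+\tfrac12\phi_k\langle\alpha,\alpha\rangle\big)\alpha^\vee=\dot\tau_k\alpha^\vee.$$

Applying $w_{k-1}$ gives

$$\dot\tau_k\beta_k^\vee=w_kQ_k-w_{k-1}Q_{k-1}.\tag{4.6}$$

(A telescoping of this kind also underlies the comparison of Lusztig and string parameters in [BZ].) Summing (4.6), we obtain $\dot\beta=-P$ and

$$\sum_{l<k}\dot\tau_l\beta_l^\vee-\sum_{l>k}\dot\tau_l\beta_l^\vee=w_{k-1}Q_{k-1}+w_kQ_k-P.$$

Pair this with $\beta_k^\vee=w_{k-1}\alpha^\vee=-w_k\alpha^\vee$. The result is

$$\langle Q_{k-1}-Q_k,\alpha^\vee\rangle-\langle P,\beta_k^\vee\rangle=2\phi_k-\langle P,\beta_k^\vee\rangle.$$

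Therefore

$$\iota_{X_\Phi^f}\,\Xi=2\sum_k\phi_k\,d\tau_k-\langle P,d\beta\rangle.$$

From (3.3), (4.2) and $\dot\beta=-P$ we get

$$\dot\eta_1=-\tfrac12(P_1+P_2),\qquad\dot\eta_2=\tfrac12(P_2+P_3)^*,\qquad\dot\eta_3=\tfrac12(P_1^*-P_3).$$

This is (4.3).

By (3.5), the left-hand side of (4.4) equals $-2\sum_k\phi_kd\tau_k$ plus the following four terms.

| Differential | Coefficient |
|---|---|
| $d\beta$ | $P+\dot y_3^*-\dot y_1=\frac12(P_1+P_3^*)$ |
| $dy_1$ | $\dot y_2+\dot y_3^*+\dot\beta=-P_1-\frac12P_2+\frac12P_3^*$ |
| $dy_2$ | $\dot y_3-\dot y_1=-P_2-\frac12P_1-\frac12P_3$ |
| $dy_3$ | $-\dot y_2-(\dot\beta+\dot y_1)^*=-P_3-\frac12P_2+\frac12P_1^*$ |

By (3.3), the right-hand side of (4.4) is

$$-2\,d\Phi-\tfrac12\langle P_1-P_2,dy_2-dy_1\rangle-\tfrac12\langle P_3-P_2,dy_2-dy_3\rangle+\tfrac12\langle P_1+P_3^*,dy_3^*+d\beta+dy_1\rangle.$$

It has the same coefficients, which proves (4.4).

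Finally, $\gamma_s$ occurs in two of the summands of (3.4). Their contractions with $\partial_s(Y)$ are $-\langle Y,d(\eta_s+\gamma_s)\rangle$ and $\langle Y^*,d(\eta_{s-1}+\gamma_s^*)\rangle$. Their sum is (4.5). ∎

### 4.2. Inversion of $\Omega$

Let $\Phi$ be a linear function on $L$, viewed as a function on $\mathbb V$. Its restriction to each $V_f$ is invariant under face shifts. Let $\Phi_v\in\mathfrak h$ be its gradient with respect to $\rho_v$.

**Theorem 4.1.** *The form $\frac12\Omega$ descends to a symplectic form on $L$, with Poisson bracket*

$$\{\Phi,\Psi\}=\sum_f\{\Phi,\Psi\}_f+\frac12\sum_v\Big(\langle\Phi_v,\Psi_{s(v)}\rangle-\langle\Phi_{s(v)},\Psi_v\rangle\Big).\tag{4.7}$$

*The components of all the $\lambda_v$ are linearly independent. The Hamiltonian field of $\langle Y,\lambda_v\rangle$ is $\dot\rho_v=-Y$.*

**Proof.** Let $X$ be the vector on $\mathbb V$ whose part in $\bigoplus_fV_f$ is

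$$\sum_fX_\Phi^f+\frac12\sum_v\partial_{s(v)}(\Phi_v),$$

and whose remaining components are $\dot\rho_v=-\frac12\Phi_{s(v)}$. Then $X(\Psi)$ is the right-hand side of (4.7). We claim that

$$\iota_X\Omega=-2\,d\Phi.\tag{4.8}$$

Put $\Theta_s=\Phi_v$ if $s=s(v)$, and $\Theta_s=0$ if the region $s$ contains no cherry. Invariance under edge shifts says that

$$(\Phi_s-\Theta_s)^*=\Phi_{s'}-\Theta_{s'}.\tag{4.9}$$

For each corner define

$$Z_s^{\rm in}=\Phi_s+\Theta_s,\qquad Z_s^{\rm out}=(\Phi_{s+1}-\Theta_{s+1})^*.$$

The vector $\partial_s(Y)$ changes $\eta_s$ by $-Y$ and $\eta_{s-1}$ by $-Y^*$. Together with Lemma 4.1, this gives

$$\dot\eta_s=\tfrac12(Z_s^{\rm out}-Z_s^{\rm in}),$$

$$\iota_X\sum_f\omega_f=-2\sum_fd(\Phi|_{V_f})-\tfrac12\sum_s\langle Z_s^{\rm in}+Z_s^{\rm out},d\eta_s\rangle.\tag{4.10}$$

Fix a vertex $v$ with corners $s_1=s(v),\dots,s_m$. The side $s_a+1$ is glued to $s_{a+1}$, where $s_{m+1}=s_1$. Also $\Theta_{s_a}=0$ for $2\le a\le m$. By (4.9) we have $Z_{s_a}^{\rm in}=Z_a$ and $Z_{s_a}^{\rm out}=Z_{a+1}$, where

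$$Z_1=\Phi_{s(v)}+\Phi_v,\qquad Z_a=\Phi_{s_a}\quad(2\le a\le m),\qquad Z_{m+1}=\Phi_{s(v)}-\Phi_v.$$

Contract $X$ with the term of $v$ in (1.3), using $\lambda_v=-\sum_a\eta_{s_a}$. The coefficient of $d\eta_{s_a}$ is

$$\sum_{b<a}\dot\eta_{s_b}-\sum_{b>a}\dot\eta_{s_b}-2\dot\rho_v=\tfrac12(Z_a-Z_1)-\tfrac12(Z_{m+1}-Z_{a+1})+\Phi_{s(v)}=\tfrac12(Z_a+Z_{a+1}).$$

This cancels the corresponding term of (4.10). The coefficient of $d\rho_v$ is

$$2\sum_a\dot\eta_{s_a}=Z_{m+1}-Z_1=-2\Phi_v.$$

This proves (4.8).

The contraction of $\frac12\Omega$ with the vector $\dot\rho_v=Y_v$ is $\sum_v\langle Y_v,d\lambda_v\rangle$. If it vanishes, then (4.8) with $\Phi=R_{v;j}$ gives $\alpha_j(Y_v)=0$ for all $v$ and $j$. So the components of the $\lambda_v$ are independent, and regular parameters are dense in $\mathbb V$.

Now apply Theorem 3.1 to the cut surface, without gluing. It shows that the face and edge shifts lie in the kernel of $\Omega$, so $\Omega$ descends to $L$. By (4.8), every covector on $L$ is a contraction of $\Omega$. Hence $\Omega$ is nondegenerate on $L$, and $X$ represents the Hamiltonian field of $\Phi$. The last assertion follows from the contraction computed in the previous paragraph. ∎

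### 4.3. The extended quiver

**Corollary 4.1.** *The bracket of two of the coordinates $x_{f;k},z_{s;j},R_{v;j}$ is obtained as follows. Replace $z_{s;j}$ by $x_j^{(s)}+x_{j^*}^{(s')}$ and $R_{v;j}$ by $x_j^{(s(v))}$, and sum the brackets (4.1) over the triangles. Then add $\frac12\langle\alpha_j,\alpha_l\rangle$ to $\{R_{v;j},z_{s(v);l}\}$.*

**Proof.** Only the $R_{v;j}$ depend on $\rho_v$. Only the $z_{s(v);j}$ and $R_{v;j}$ depend on $\gamma_{s(v)}$. All these gradients equal $\alpha_j$. For two toric coordinates at the same vertex, the two terms in the second sum of (4.7) cancel. ∎

It remains to list the brackets of the nodes. A node which is not on side 3 has exactly two nonzero terms in its sequence, $\mu_a=\alpha_j$ and $\mu_b=-\alpha_j$ with $a<b$. We call $j$ its *level* and $[a,b]$ its *interval*.

| Node | Level | Interval |
|---|---|---|
| $x_j^{(1)}$ | $j$ | $[0,\mathrm{first}(j)]$ |
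| $x_k$ | $i_k$ | $[k,k^+]$ |
| $x_{j^*}^{(2)}$ | $j$ | $[\mathrm{last}(j),\nu+2]$ |

Let $x,x'$ have levels $j,l$ and intervals $[a,b]$, $[a',b']$. Up to antisymmetry, the only brackets (4.1) which can be nonzero are

$$\{x,x'\}_f=\langle\alpha_j,\alpha_l\rangle\cdot\begin{cases}1,&a<a'<b<b',\\ \frac12,&b=a',\ \text{ or }\ a=a'<b<b',\ \text{ or }\ a<a'<b=b'.\end{cases}\tag{4.11}$$

For the third side and any invariant $\Psi$,

$$\{x_j^{(3)},\Psi\}_f=\tfrac12\langle\alpha_j,\alpha_j\rangle\frac{\partial\Psi}{\partial\tau_{\kappa(j)}}-\tfrac12\langle\alpha_j,\Psi_3\rangle.\tag{4.12}$$

To see this, take $\Phi=x_j^{(3)}$ in (4.2). Then $P=P_3=\alpha_j$. We have $Q_k=\alpha_j$ for $k<\kappa(j)$, and $Q_k=\alpha_j+w_k^{-1}\alpha_{j^*}$ for $k\ge\kappa(j)$. Subtract from (4.2) the face shift with $Y=\alpha_j$. The only components which remain are $\dot y_3=-\frac12\alpha_j$ and $\dot\tau_{\kappa(j)}=\frac12\langle\alpha_j,\alpha_j\rangle$.

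### 4.4. Proof of Theorem 1.1

By Theorem 4.1 the constraints (3.6) are independent and Poisson commute, and their Hamiltonian flows are the curve shifts. So $L_\Gamma$ is a linear symplectic reduction of $L$. The functions which survive the reduction keep their brackets (4.7). Regular parameters are dense in $L_\Gamma$, and by Theorem 3.1 the reduced form is the pullback of $\mathcal W$.

Put $\chi=2g-2+N$. The triangulation has $2\chi$ faces and $3\chi$ edges, so

$$\dim L_\Gamma=2\chi(\nu-r)+3\chi r+(N+2|\Gamma|)r-2|\Gamma|r=\chi\dim G+Nr.$$

We next show that the representation given by regular parameters has finite centralizer. An element of the centralizer is represented by an element $g_s\in G$ in each region $s$. It commutes with $M_v$, so $g_{s(v)}\in C_vHC_v^{-1}\subset B^-$. Transport around $v$ by the elements $A_s\bar w^{\pm1}\in B^-$ shows that $g_s\in B^-$ for every $s$. The elements $g_s$ and $g_{s'}$ are conjugate by $\bar w$, so $g_s\in B^-\cap B^+=H$.

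The relation $g_1A_1=A_1g_2$ now implies that $g_1$ commutes with $u$. Conjugation by $g_1$ divides $e^{\tau_k}$ by the value of the root $\alpha_{i_k}$ on $g_1$. For a reduced word, the map $(t_k)\mapsto\prod_kF_{i_k}(t_k)$ is injective on $(\mathbb C^\times)^\nu$ [Lu, FZ]. Hence $g_1$ is central.

The cokernel of the differential of the relation defining $\widehat{\mathcal M}$ is dual to a subspace of the infinitesimal centralizer [Go, AMM]. It therefore vanishes, and $\widehat{\mathcal M}$ is smooth of dimension $\chi\dim G+Nr$ at our points. The map from the regular part of $L_\Gamma$ to $\widehat{\mathcal M}$ pulls $\mathcal W$ back to a nondegenerate form, so it is an immersion. The dimensions agree, so it is locally biholomorphic.

Finally, the construction is algebraic in $e^{\tau_k},e^{\gamma_s},e^{\rho_v}$, and these range over a Zariski open subset of a translate of a torus. The image is thus irreducible, constructible and open in the usual topology. So it is Zariski dense in an irreducible component. This proves part 1. Parts 2 and 3 follow from Theorem 3.1, Theorem 4.1 and Corollary 4.1. ∎

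## 5. $SL(n)$: the Bertola–Korotkin conjecture

Let $G=SL(n)$, $\langle X,Y\rangle=\operatorname{tr}XY$ and $\Gamma=\emptyset$. Let $\varpi_j$ be the fundamental coweights and put $\mathrm h_j=n\varpi_j$. Let $\mathsf P$ be the antidiagonal permutation matrix and $\mathsf D=\operatorname{diag}(1,-1,1,\dots)$.

The logarithmic Fock–Goncharov coordinates of [BK, §4.1] are $\xi_{abc}$, with $a,b,c\ge1$ and $a+b+c=n$, and $\zeta_{e;j}$. They enter through the jumps

$$A_1=\mathsf D\,N_{n-1}\cdots N_1\,\mathsf P,\qquad N_k=\Big(\prod_{i=k}^{n-2}e^{\xi_{n-i-1,\,i-k+1,\,k}\,\mathrm h_{i+1}}F_i(1)\Big)F_{n-1}(1),$$

$$S_e=\exp\Big(-\sum_j\zeta_{e;j}\mathrm h_j\Big)\,\mathsf P\mathsf D.$$

The jumps $A_2,A_3$ are obtained from $A_1$ by permuting $a,b,c$ cyclically. We use two facts recorded there. First, $A_1A_2A_3=1$. Second, the diagonal part of $A_2\mathsf P$ is $\exp\sum\xi_{abc}\mathrm h_{n-b}$, up to constant signs.

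We normalize the toric variables $\hat\rho_{v;j}$ by writing the diagonal part of the jump on the cherry as

$$\mathsf P\exp\Big(\sum_j\hat\rho_{v;j}\mathrm h_j\Big)\mathsf P.\tag{5.1}$$

### 5.1. The quiver of a triangle

We use the reduced word $(n-1)(n-2,n-1)\cdots(1,\dots,n-1)$. Denote by $(k,i)$ the position of the letter $i$ in the block which starts with $k$. Label the nodes by triples of nonnegative integers with sum $n$, at most one of which is zero:

$$x_{abc}=\tau_{(c,b+c)}-\tau_{(c+1,b+c)}\quad(a,b,c\ge1),$$

$$x_{n-j,0,j}=x_j^{(1)},\qquad x_{j,n-j,0}=x_j^{(2)},\qquad x_{0,j,n-j}=x_j^{(3)}.$$

The blocks before the block $k$ multiply to the longest permutation of $\{k+1,\dots,n\}$. Hence $\beta_{(k,i)}=\epsilon_k-\epsilon_{n+k-i}$ in the standard basis, and $\kappa(j)=(n-j,n-1)$.

**Lemma 5.1.** *Draw an arrow from each node to its translates by $(0,1,-1)$, $(1,-1,0)$ and $(-1,0,1)$, whenever these are nodes. Give it weight $\frac12$ if both ends lie on the same side, and weight $1$ otherwise. Then $\{x,x'\}_f$ is the signed weight of the arrow from $x$ to $x'$.*

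**Proof.** A node $(a,b,c)$ with $a\ge1$ has level $\ell=b+c$. Its interval runs from $(c+1,\ell)$ to $(c,\ell)$. The left end is replaced by $0$ if $b=0$, and the right end by $\nu+2$ if $c=0$. The next interval of the same level belongs to $(a,b+1,c-1)$, and (4.11) gives the bracket $1$.

If $a\ge2$, the interval contains exactly one position with the letter $\ell+1$, namely $(c+1,\ell+1)$. This position ends the interval of $(a-1,b,c+1)$ and begins that of $(a-1,b+1,c)$. By (4.11), the brackets of $x_{abc}$ with these two nodes are $1$ and $-1$. They are halved when $b=0$ and when $c=0$, respectively. Levels which differ by more than one commute.

By (4.12), the node $(0,j,n-j)$ has bracket $1$ with $(1,j-1,n-j)$ and $-1$ with $(1,j,n-j-1)$. It commutes with the other nodes that have $a\ge1$. For $l>j$ we have $\kappa(j)<\kappa(l)$, so $\{x_j^{(3)},x_l^{(3)}\}_f=-\frac12\langle\alpha_j,\alpha_l\rangle=\frac12\delta_{l,j+1}$. ∎

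This is the Fock–Goncharov quiver of a triangle.

### 5.2. Comparison of the coordinates

**Lemma 5.2.** *Let $s$ be the side on the right of the oriented edge $e$. Up to additive constants,*

$$x_{abc}=-n\,\xi_{abc},\qquad z_{s;j}=-n\,\zeta_{e;j},\qquad R_{v;j}=-n\,\hat\rho_{v;n-j}.$$

**Proof.** We have $F_i(e^\tau)=e^{-\tau\varpi_i}F_i(1)e^{\tau\varpi_i}$, and $e^{\tau\varpi_i}$ commutes with $F_l$ for $l\ne i$. So the matrix $A_1\bar w=e^{-y_1}ue^{y_2}$ from (3.2) is the product of the $F_i(1)$ along the word, with a factor $e^{-x_{abc}\varpi_{b+c}}$ inserted in the interval of each node with $a\ge1$. The two matrices $A_1$ therefore agree when $x_{abc}=-n\xi_{abc}$ and $x^{(1)},x^{(2)}$ take suitable constant values.

The identity $A_1^{-1}=(A_2\bar w)(\bar w^{-1}A_3)$ is a Gauss decomposition. So $A_2$ and $A_3$ are determined by $A_1$ and the diagonal part of $A_2\bar w$. We compute this diagonal part for (3.2). Write $\tau[k,l]$ for the variable of the root $\epsilon_k-\epsilon_l$, and put $m=n-j$. The definitions give

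$$\sum_{c=0}^{m-1}x_{m-c,j,c}=-\alpha_j(y_2)+\sum_{k<m}\tau[k,m]-\sum_{k\le m}\tau[k,m+1],$$

$$x_{0,j,m}=\alpha_j(y_3)-\sum_{k<m}\tau[k,m]+\sum_{k\le m}\tau[k,m+1].$$

Their sum is $-\alpha_j(\eta_2^*)$, so $\eta_2=-\sum_{b\ge1}x_{abc}\varpi_{n-b}$. Hence the two triples $(A_1,A_2,A_3)$ agree for a suitable constant value of $x^{(3)}$.

Now write $S_e=e^Y\bar w$, with $Y=-\sum_j\zeta_{e;j}\mathrm h_j+\mathrm{const}$. A gauge transformation in the region $s$ turns $S_e$ into $\bar w$ and adds $Y$ to $\gamma_s$. It keeps every $R_{v;j}$ fixed. Thus $z_{s;j}=\alpha_j(Y)+\mathrm{const}$. Likewise $R_{v;j}$ is, up to a constant, the value of $\alpha_j$ on the logarithm of (5.1). ∎

Accordingly, we place $\zeta_{e;j}$ at the node $x_j^{(s)}$ of the side on the right of $e$, and at the node $x_{n-j}^{(s')}$ of the side on its left. Corollary 4.1 and Lemmas 5.1 and 5.2 now give all the brackets.

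**Theorem 5.1.** *For every $n\ge2$, the bracket inverse to $\mathcal W$, multiplied by $n^2$, is the sum of the following contributions of the triangles.*

1. *Between Fock–Goncharov coordinates it is given by the quiver of Lemma 5.1.*

2. *Suppose the cherry of $v$ lies at the corner 1 of the triangle. Then $\hat\rho_{v;j}$ has bracket $+1$ with the coordinates at*
$$(j,0,n-j)\quad\text{and}\quad(j,1,n-j-1),$$
*and bracket $-1$ with the coordinates at*
$$(j-1,1,n-j)\quad\text{and}\quad(j+1,0,n-j-1).$$
*The last node is absent when $j=n-1$. For the other corners the labels are permuted cyclically.*

3. *The bracket of $\hat\rho_{v;j}$ with $\hat\rho_{v;j+1}$ is $-\frac12$.*

4. *If the cherries of $v\ne v'$ lie in the same triangle, the bracket of $\hat\rho_{v;j}$ with $\hat\rho_{v';l}$ is the signed weight of the arrow from $x_{n-j}^{(s(v))}$ to $x_{n-l}^{(s(v'))}$.*

*There are no other contributions, apart from those given by antisymmetry.*

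**Proof.** Only part 2 needs a computation. The variable $\hat\rho_{v;j}$ copies the node $(j,0,n-j)$. By Lemma 5.1 this node has the brackets

$$1,\quad-1,\quad-\tfrac12,\quad\tfrac12$$

with $(j,1,n-j-1)$, $(j-1,1,n-j)$, $(j+1,0,n-j-1)$ and $(j-1,0,n-j+1)$, respectively. One half of the Cartan matrix adds $1$ at $(j,0,n-j)$ and $-\frac12$ at each of the last two nodes. ∎

This is the extended quiver of [BK, Conjecture 1]. In particular, each toric variable has brackets $\pm1$ with at most four nodes, and consecutive toric variables have bracket $-\frac12$, as predicted in [BK, §5]. For $n=2$ we recover [BK, Theorem 7.1].

**Remark 5.1.** The normalization (5.1) is the one which reproduces the values of the brackets printed in [BK]. If the diagonal of the cherry is read without the conjugation by $\mathsf P$, as in [BK, §4.1], then $\hat\rho_{v;j}$ must be replaced by $-\hat\rho_{v;n-j}$. Our proof starts from the definition of $\mathcal W$ and does not use the coefficients listed in [BK, §4.2]. For $SL(4)$, formula (3.5) gives the face form printed there with the opposite sign.

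## 6. Split real groups: the Hitchin component

Let $G$ be adjoint, so that $\bar w^2=1$. Let $G(\mathbb R)$ be its split real form, and suppose that $\langle\,,\rangle$ is real. Take $N=0$ and $g\ge2$. The Hitchin component $\mathrm{Hit}$ is the connected component of $\operatorname{Hom}(\pi_1(\mathcal C),G(\mathbb R))/G(\mathbb R)$ which contains the Fuchsian representations composed with the principal homomorphism. It is a smooth manifold of dimension $(2g-2)\dim G$ [Hi].

Let $U^-_{>0}$ be the set of elements $u$ in (3.1) with real $\tau$, and define $U^+_{>0}$ in the same way. We identify flags with Borel subgroups and use two published results.

- The sets $U^\pm_{>0}$ do not depend on the reduced word, and $U^-_{>0}\cdot B^+=U^+_{>0}\cdot B^-$ [Lu].
- Under a Hitchin representation, every nontrivial element of $\pi_1(\mathcal C)$ maps to a conjugate of a regular element of $\exp\mathfrak h_{\mathbb R}$. There is an equivariant map from the circle at infinity to the real flag variety which sends attracting fixed points to attracting flags. It is positive: the image of a cyclically ordered quadruple is $G(\mathbb R)$-equivalent to $(B^-,\,u'^{-1}\cdot B^+,\,B^+,\,u\cdot B^+)$ with $u,u'\in U^-_{>0}$. See [FG1, Theorems 1.13–1.15 and §7] and [GW, §6.1].

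**Theorem 6.1.** *After adding suitable constants to the twists, the coordinates of Section 3.3 identify $\mathrm{Hit}$ with the convex cone*

$$\mathcal K=\{\alpha_j(\lambda_v)>0\ \text{ for all }v,j\}\subset L_\Gamma(\mathbb R).$$

*Formulas (1.3) and (4.7) hold on all of $\mathrm{Hit}$. Moreover, $(\mathrm{Hit},\mathcal W)$ is symplectomorphic to $\mathbb R^{(2g-2)\dim G}$ with its standard form.*

**Proof.** *Positive frames.* Let the parameters of a triangle be real. In Lemma 3.1 we have $u\cdot B^+=p\cdot B^-$, so $p\in U^+_{>0}$. The anti-automorphism of $G$ which fixes all $E_i(t)$ and $F_i(t)$ shows in the same way that $q\in U^+_{>0}$. Also $\bar wE_i(t)\bar w^{-1}=F_{i^*}(-t)$. By (3.2), all three elements $A_s\bar w$ therefore lie in $U^-_{>0}\exp\mathfrak h_{\mathbb R}$.

Call a frame in the region $s$ *positive* if, in this frame, the flags at the corners $s$, $s-1$, $s+1$ are $B^-$, $B^+$ and an element of $U^-_{>0}\cdot B^+$. A positive frame is unique up to $\exp\mathfrak h_{\mathbb R}$. We have just shown that real parameters give positive frames in all three regions. Conversely, a positive triple with three positive frames comes from real parameters: the first frame determines $\tau$ once $\gamma_1=0$, and the other two determine $\gamma_2$ and $\gamma_3$.

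*From $\mathrm{Hit}$ to $\mathcal K$.* Take a Hitchin representation. At each vertex choose the invariant flag of the boundary monodromy for which $\lambda_v$ is dominant. This flag is the value of the boundary map at an endpoint of the axis of the boundary curve. Let the edges of $\Sigma_0$ spiral towards these endpoints. Two adjacent triangles then carry a positive quadruple of flags.

We have $\bar wu'^{-1}\cdot B^+\in U^+_{>0}\cdot B^-=U^-_{>0}\cdot B^+$. So multiplication by $\bar w$ turns a positive frame for $s$ into a positive frame for $s'$. The restriction of the representation to the cut surface is therefore given by real parameters $\tau,\gamma$. They are unique up to real face and edge shifts, and $\lambda_{v'}=\lambda_v^*$ across each curve.

The transport across $\delta$ intertwines $M_v^{-1}$ and $M_{v'}$. It thus has the form $C_v^0\,h_\delta\,\bar w\,(C_{v'}^0)^{-1}$ with $h_\delta\in H(\mathbb R)$. In our parameters $h_\delta=e^{\rho_v+\rho_{v'}^*}$. The flags involved are attracting or repelling flags of hyperbolic elements, so all these data depend continuously on the representation. In particular, the class of $h_\delta$ in the finite group $H(\mathbb R)/\exp\mathfrak h_{\mathbb R}$ is constant on $\mathrm{Hit}$. We absorb it into a constant in the twist, and obtain a continuous map $\mathrm{Hit}\to\mathcal K$.

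*From $\mathcal K$ to $\mathrm{Hit}$.* With the same constants, Section 3.2 assigns a real representation to every point of $\mathcal K$. The image is connected and meets $\mathrm{Hit}$, so it lies in $\mathrm{Hit}$. The flags used in this construction are those with dominant $\lambda_v$, and its frames are positive. Hence the two maps are mutually inverse. The pullback of $\mathcal W$ to $\mathcal K$ is nondegenerate, so they are diffeomorphisms.

*Darboux coordinates.* Choose one side $v$ of each curve. By Theorem 4.1, the $r|\Gamma|$ linear functions $\alpha_j(\lambda_v)$ on $L_\Gamma(\mathbb R)$ are independent and Poisson commute. Call them $p_1,\dots,p_{r|\Gamma|}$ and extend them to linear Darboux coordinates $(p_a,q_a)$. Then $\mathcal K$ is defined by $p_a>0$ for $a\le r|\Gamma|$. For these $a$, replace $(p_a,q_a)$ by $(\log p_a,\,p_aq_a)$. This preserves $dp_a\wedge dq_a$ and maps $\mathcal K$ diffeomorphically onto $\mathbb R^{(2g-2)\dim G}$. ∎
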